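\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title[CMC time versus Yamabe constant]{CMC time versus Yamabe constant in de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which maximal globally hyperbolic spatially compact de Sitter spacetimes of dimension $n\geq 4$ admit a constant mean curvature (CMC) time function. They are those whose conformal boundary carries neither a flat conformal metric nor one of positive scalar curvature. When the Yamabe constant of the boundary is positive, we give a sharp bound for the mean curvature of CMC Cauchy hypersurfaces in terms of the critical exponent of the holonomy group.

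Andersson, Barbot, B\'eguin and Zeghib asked whether these spacetimes always admit at least a foliation by compact CMC hypersurfaces. We show that the answer is negative in every dimension $n\geq4$. In dimension $3+1$ we find all the orientable topologies on which counterexamples occur.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns constant mean curvature (CMC) hypersurfaces in maximal globally hyperbolic spatially compact (MGHC) spacetimes of constant curvature $+1$, which we call MGHC de Sitter spacetimes. Andersson, Barbot, B\'eguin and Zeghib \cite{ABBZ} settled the existence problem for CMC time functions in flat and in anti-de Sitter MGHC spacetimes, and in de Sitter ones of dimension $2+1$. For de Sitter spacetimes of higher dimension they obtained a CMC time function near the singularity, a sufficient condition for it to be global, and an example where it is not. They asked whether a global CMC foliation exists in all cases.

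We decide when the CMC time function is global, and we answer their question. The barriers of \cite{ABBZ} are levels of the cosmological time, so they are built from the singularity. Ours are built from the other end of the spacetime, out of conformal metrics on the boundary at infinity.

\subsection{CMC time functions and CMC foliations}
Spacetimes are connected and time oriented, of dimension $n=m+1\geq4$. For a spacelike hypersurface with future unit normal $\nu$, let $A=\nabla\nu$ be the shape operator, and call $h=\frac1m\tr A$ the \emph{expansion}. The mean curvature, with the sign used in \cite{ABBZ}, is $H=-h$.

\begin{defi}
A \emph{slice} is a closed, connected, embedded spacelike hypersurface. A \emph{CMC foliation} of $M$ is a foliation of all of $M$ by CMC slices. A \emph{CMC time function} is a function $\tau$, strictly increasing along future directed causal curves, whose nonempty levels $\tau^{-1}(a)$ are slices with $H=a$.
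\end{defi}

By a theorem of Scannell \cite{Sca}, a MGHC de Sitter spacetime $M$ is future complete up to time reversal, and we always assume that it is future complete. It is then determined by its conformal boundary $N$, which can be any closed M\"obius (that is, conformally flat) manifold of dimension $m$. One calls $M$ \emph{elliptic} if the universal cover $\wt N$ is the round sphere, \emph{parabolic} if $N$ has a flat conformal metric, and \emph{hyperbolic} otherwise. Elliptic and parabolic spacetimes have a CMC foliation and no CMC time function \cite[Propositions 1.7 and 1.8]{ABBZ}. In the remaining case, the starting point is the following result.

\begin{theo}[{\cite[Theorem 1.9]{ABBZ}}]\label{t.ABBZ}
If $M$ is hyperbolic, the past of some Cauchy hypersurface carries a CMC time function, whose range is an interval $(-\infty,a)$ with $a\leq-1$. It can be taken to be defined on all of $M$ if $M$ is almost-fuchsian, that is, if $M$ contains a slice with $A>\Id$.
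\end{theo}

\subsection{Statements of results}
Let $Y(N)$ be the Yamabe constant of the conformal class of $N$. It is positive, zero or negative according as $N$ has a conformal metric of positive, zero or negative scalar curvature.

\subsubsection{CMC time functions}

\begin{theo}[see \S\ref{s.time}]\label{t.time}
A hyperbolic MGHC de Sitter spacetime $M$ of dimension $n\geq4$ admits a globally defined CMC time function if and only if $Y(N)\leq0$. In that case the range of this function is $(-\infty,-1)$.
\end{theo}

Thus an arbitrary MGHC de Sitter spacetime of dimension $n\geq 4$ has a CMC time function exactly when no conformal metric on $N$ is flat or has positive scalar curvature.

\subsubsection{The positive case}
If $Y(N)>0$, then $N=\Gamma\backslash\Omega$, where $\Gamma\cong\pi_1(N)$ is a Kleinian group with limit set $\Lambda$ and $\Omega=\SS^m\setminus\Lambda$. Its critical exponent $\delta$ is less than $(m-2)/2$ (see \S\ref{ss.kleinian}). Put
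\[
h_\delta=\frac2m\sqrt{(1+\delta)(m-1-\delta)}<1 .
\]

\begin{theo}[see \S\ref{s.time} and \S\ref{ss.exponent}]\label{t.positive}
Let $M$ be hyperbolic with $Y(N)>0$. The maximal extension of the CMC time function of Theorem~\ref{t.ABBZ} has range $(-\infty,-\beta)$, with
\[
h_\delta\leq\beta<1 .
\]
Every CMC slice of $M$ has expansion at least $h_\delta$. This value is attained if and only if $\Lambda$ is a round $(k-1)$-sphere for some $1\leq k<m/2$, and then $\beta=h_\delta$.
\end{theo}

\subsubsection{CMC foliations}
When $Y(N)>0$, a \emph{neck of length $\ell$} is an annulus in $\Omega$ which is M\"obius equivalent to $\{\xi\in\RR^m:1<|\xi|<e^\ell\}$ and whose two complementary balls both meet $\Lambda$.

\begin{theo}[see \S\ref{s.nofoliation}]\label{t.nofoliation}
For every $m\geq3$ and $c<1$ there is a number $\ell$ with the following property. Suppose that $Y(N)>0$, that $\Lambda$ has more than two points, that $M$ contains a slice with $h\leq c$, and that $\Omega$ contains a neck of length $\ell$. Then $M$ is not a disjoint union of CMC slices. In particular it has no CMC foliation, of any transverse regularity.
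\end{theo}

The hypotheses hold for connected sums with long necks (Proposition~\ref{p.sum}). This answers the question of \cite[\S10.1.3]{ABBZ} in the negative. In fact the three possible behaviours occur on a single manifold.

\begin{theo}[see \S\ref{ss.family}]\label{t.family}
For every $m\geq 3$ there are a continuous family $(N_\rho)_{0<\rho\leq\rho_0}$ of M\"obius structures on a connected sum of copies of $\SS^1\times\SS^{m-1}$, and numbers $0<\rho_3<\rho_2<\rho_1<\rho_0$, such that the associated spacetimes are hyperbolic and have:
\begin{enumerate}
\item a CMC time function for $\rho=\rho_0$ and for $\rho=\rho_1$;
\item a CMC foliation, but no CMC time function, for $\rho_2<\rho<\rho_1$;
\item no CMC foliation for $\rho<\rho_3$.
\end{enumerate}
\end{theo}

\begin{coro}[see \S\ref{ss.three}]\label{c.three}
For a closed orientable $3$-manifold $Z$, the following are equivalent.
\begin{enumerate}
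\item Some MGHC de Sitter spacetime with Cauchy hypersurface $Z$ has no CMC foliation.
\item $Z$ is a connected sum of at least two manifolds, each of which is $\SS^1\times\SS^2$ or a spherical space form other than $\SS^3$, and $Z$ is not $\RR P^3\#\RR P^3$.
\end{enumerate}
\end{coro}

\begin{remark}
We do not obtain a criterion deciding the existence of a CMC foliation for each individual spacetime with $Y(N)>0$. By Theorem~\ref{t.family}, the topology of $N$ and the sign of $Y(N)$ do not suffice for that. The length $\ell$ in Theorem~\ref{t.nofoliation} comes from a compactness argument and is not explicit.
\end{remark}

\subsection{Earlier work}
In spacetimes with $\mathrm{Ric}(v,v)\geq-m$ for unit timelike $v$, CMC slices with $|h|>1$ are well understood; see Gerhardt \cite{Ge2} and Galloway--Ling \cite{GL}. The arguments of \S\ref{ss.maximal} belong to that theory. Andersson and Galloway \cite{AG} used the Yamabe type of the boundary to control the expansion of slices near infinity, in order to prove singularity theorems. Mazzeo and Pacard \cite{MP} constructed CMC foliations near infinity in asymptotically hyperbolic manifolds from nondegenerate metrics of nonzero constant scalar curvature. Proposition~\ref{p.zero} adapts their method to the scalar flat case. The correspondence between conformal metrics and hypersurfaces in \S\ref{ss.epstein} is the de Sitter form of Epstein's construction \cite{Ep,EGM}.

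The number $h_0=2\sqrt{m-1}/m$ is the threshold in the umbilicity theorems of Akutagawa \cite{Ak} and Montiel \cite{Mo}. Our use of the Patterson--Sullivan measure follows an idea of Nayatani \cite{Na}. Section~\ref{s.reflection} is a form of Alexandrov reflection, which Schoen \cite{Sch} applied to the Yamabe equation in a similar way; see also \cite{BEQ}. Spherically symmetric CMC slicings with positive cosmological constant were analysed by Beig--Heinzle \cite{BH} and Heinzle \cite{He}. In the Schwarzschild--de Sitter spacetimes of \cite{BH}, which do not have constant curvature, these slicings fail to cover the spacetime. The differential equation of \S\ref{ss.ode} is the zero mass case of theirs, written in any dimension.

\section{Some general facts}

\subsection{Slices}
Every slice of $M$ is an acausal Cauchy hypersurface \cite{BILY}. So, of two disjoint slices, one lies in the future of the other. We use the following standard facts.

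\smallskip
\noindent(F1) If two spacelike hypersurfaces meet at $x$, and the first lies locally in the causal past of the second, then its expansion at $x$ is at most that of the second.

\smallskip
\noindent(F2) Under a normal variation of speed $u$ one has $m\dot h=-Lu$, where
\[
L=-\Delta+|A|^2-m=-\Delta+|A-h\Id|^2+m(h^2-1).
\]

\noindent(F3) CMC slices which lie in a fixed compact set and have bounded expansion form a precompact family of slices in the $C^\infty$ topology \cite{Ge1,Ba}.

\smallskip
\noindent(F4) A spacelike immersion of a closed connected $m$-manifold which is surjective on $\pi_1$ is an embedding onto a slice. Indeed, its projection to a Cauchy hypersurface along a timelike vector field is a one-sheeted covering. If a smooth family of slices $(\Sigma_t)_{t\geq0}$ moves to the future with normal speed at least $\eps>0$, it foliates $J^+(\Sigma_0)$. Indeed, points in the future of $\Sigma_t$ are at Lorentzian distance at least $\eps t$ from $\Sigma_0$.

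\begin{lemma}\label{l.partition}
Suppose that $M$ is a disjoint union of CMC slices, called leaves. Then the leaves are the levels of a continuous function $\theta:M\to\RR$ which increases to the future, and the expansion of a leaf is a continuous function of $\theta$.
\end{lemma}

\begin{proof}
Fix an inextendible timelike curve parametrized by $\RR$, and let $\theta(x)$ be the parameter at which it meets the leaf of $x$. The sets $\{\theta>a\}$ and $\{\theta<a\}$ are the timelike future and past of a leaf, so they are open.

A leaf $\Sigma$ has a neighbourhood foliated by parallel slices whose expansions are within $\eps$ of that of $\Sigma$. Leaves with nearby values of $\theta$ lie in this neighbourhood. Each of them touches one parallel slice from the past and another from the future, and (F1) applies.
\end{proof}

\begin{lemma}\label{l.riccati}
If a slice $\Sigma'$ meets the timelike future of a slice $\Sigma$, then
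\[
(\min h_{\Sigma'}-1)\,e^{2d}\leq\max h_\Sigma-1\qquad\text{for some }d>0.
\]
\end{lemma}

\begin{proof}
Take a longest geodesic from $\Sigma$ to $\Sigma'$, of length $d$. Let $E_1,\dots,E_m$ be a parallel orthonormal frame normal to it. The second variations of length along the fields $e^tE_i$ are nonpositive. Their average is $h_{\Sigma'}e^{2d}-h_\Sigma-\int_0^d2e^{2t}dt$.
\end{proof}

\subsection{The maximal CMC time function}\label{ss.maximal}
Let $M$ be hyperbolic. Consider a continuous CMC time function $\tau$ with range $(-\infty,-\beta)$, defined on an open set $U$ with $J^-(U)=U$, whose levels are slices of $M$. Theorem~\ref{t.ABBZ} provides one. Write $\Sigma_c=\tau^{-1}(-c)$ for the level of expansion $c$. For any slice $\Sigma$,
\begin{equation}\label{e.slide}
\max h_\Sigma<c\quad\Longrightarrow\quad\Sigma\subset I^+(\Sigma_c).
\end{equation}
Otherwise, apply (F1) at a minimum of $\tau$ on $\Sigma\cap J^-(\Sigma_c)$.

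By \eqref{e.slide}, the level of expansion $c$ of one such function lies in the causal future of the corresponding level of any other. So any two of them agree over their common range, and there is a maximal one. From now on $\tau$, $U$, $\beta$ and $\Sigma_c$ refer to it.

\begin{prop}\label{p.maximal}
\begin{enumerate}
\item If $\beta\geq1$, then every slice satisfies $\max h\geq\beta$.
\item If $\beta\leq1$, then every slice with $h>1$ lies in $U$. If this slice is CMC, it is a level of $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that a slice $\Sigma$ has $h<\beta$. By \eqref{e.slide}, all levels lie in its past. By (F3) and monotonicity, as $c\downarrow\beta$ they converge smoothly to a slice $\Sigma_\beta$ of expansion $\beta$. The potential of $L$ on $\Sigma_\beta$ is nonnegative.

If this potential is not identically zero, then $L$ is invertible and $L^{-1}1>0$. The implicit function theorem gives slices of constant expansion $c$, for $c$ near $\beta$, whose normal speed with respect to $c$ is $-mL^{-1}1<0$ at $c=\beta$. They foliate a neighbourhood of $\Sigma_\beta$, and by local uniqueness they coincide with the levels for $c>\beta$. This extends $\tau$, a contradiction.

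Otherwise $\beta=1$ and $A=\Id$. The future normal geodesic flow preserves this identity, so by (F4) it foliates $J^+(\Sigma_\beta)$ by slices of expansion $1$. At the first leaf meeting $\Sigma$, (F1) gives $h_\Sigma\geq1$, again a contradiction.

(2) If $1<c<\min h_\Sigma$, Lemma~\ref{l.riccati} shows that $\Sigma\subset J^-(\Sigma_c)\subset U$. If $h_\Sigma$ is constant, this and \eqref{e.slide} give $\tau=-h_\Sigma$ on $\Sigma$.
\end{proof}

\section{Description of de Sitter MGHC spacetimes}

\subsection{Standard spacetimes}
Let $\dS=\{x\in\RR^{1,m+1}:\la x,x\ra=1\}$, with time coordinate $x_0$. We identify $\SS^m$ with the set of future null rays, and often denote a ray by a vector spanning it. A point $x\in\dS$ corresponds to the round ball $\{b\in\SS^m:\la b,x\ra>0\}$.

We use the description of $M$ in \cite[\S7]{ABBZ}. The universal cover $\wt M$ is the space of proper round balls of $\wt N$, that is, of the interiors of the subsets which develop homeomorphically onto closed round balls. Sending a ball to its developed image is a local isometry $\wt M\to\dS$, and $M=\pi_1(N)\backslash\wt M$.

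\subsection{Slices associated with conformal metrics}\label{ss.epstein}
Let $g$ be a conformal metric on $N$, and let $P$ be its Schouten tensor, viewed as an endomorphism. Its trace is the scalar curvature divided by $2(m-1)$, and it vanishes only if $g$ is flat.

\begin{prop}\label{p.epstein}
Whenever $r>0$ and the eigenvalues of $r^2P$ lie in $(-2,2)$, there is a slice $\Sigma(r^{-2}g)$ of $M$, depending only on the metric $r^{-2}g$, with expansion
\begin{equation}\label{e.epstein}
h=1-\frac{r^2}{m}\tr\Big[P\big(\Id+\tfrac{r^2}2P\big)^{-1}\Big].
\end{equation}
If the metric varies by a factor $e^{2w_t}$, this slice moves with normal speed $\partial_tw_t$. In particular, as $r\to0$ these slices foliate the future end of $M$.
\end{prop}

\begin{proof}
The developing map has a unique lift $\psi$ from $\wt N$ to the future light cone with $\la d\psi,d\psi\ra=g$. Let $\psi^*$ be the null vector with $\la\psi^*,\psi\ra=-1$ and $\la\psi^*,d\psi\ra=0$. Then $d\psi^*=-d\psi\circ B$ for a symmetric endomorphism $B$. By the Gauss equation, the plane spanned by orthonormal vectors $v,v'$ has curvature $g(Bv,v)+g(Bv',v')$. Hence $B=P$. Put
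\[
X=\frac1r\psi-\frac r2\psi^*,\qquad\nu=-r\partial_rX=\frac1r\psi+\frac r2\psi^*.
\]
Then $X\in\dS$, and along $\wt N$ we have
\[
dX=\tfrac1r\,d\psi\circ\big(\Id+\tfrac{r^2}2P\big),\qquad d\nu=\tfrac1r\,d\psi\circ\big(\Id-\tfrac{r^2}2P\big).
\]
So $X$ is a spacelike immersion with future unit normal $\nu$, and \eqref{e.epstein} follows.

For $r$ uniformly small, the ball $X(y)$ is a small ball containing the developed image of $y\in\wt N$. It therefore lifts to a proper round ball of $\wt N$ containing $y$. This defines an equivariant map to $\wt M$, hence a slice of $M$ by (F4). On the whole interval $I$ of admissible values of $r$, the map $X$ induces a globally hyperbolic de Sitter metric $-r^{-2}dr^2+g_r$ on $I\times N$. This spacetime is a development of any of the slices just constructed. It therefore embeds in the maximal development $M$ \cite{CBG}, which defines the slice for all $r\in I$.

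For the speed, absorb $r$ in the metric. Then $X+\nu=2\psi$, $\la X,\psi\ra=\frac12$ and $\dot\psi=\dot w\psi$. Thus $-\la\dot X,\nu\ra=-2\la\dot X,\psi\ra=\dot w$. The last assertion follows from (F4).
\end{proof}

\section{CMC time functions in de Sitter spacetimes}\label{s.time}

\subsection{Near a scalar flat metric}

\begin{prop}\label{p.zero}
Let $g_0$ be a conformally flat metric on $N$ with zero scalar curvature, which is not flat.
\begin{enumerate}
\item The future end of the associated spacetime is foliated by CMC slices with $h>1$.
\item For every conformally flat metric $g$ close enough to $g_0$ in the $C^\infty$ topology, the spacetime associated with $(N,[g])$ has a CMC foliation.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $0<\alpha<1$. For $\sigma$ near $0$, a metric $g$ near $g_0$ in $C^{2,\alpha}$, and a small function $w\in C^{2,\alpha}(N)$ with zero $g_0$-average, put
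\[
Q(\sigma,g,w)=\tr\big[P(\Id+\tfrac\sigma2P)^{-1}\big],
\]
where $P$ is the Schouten endomorphism of $e^{2w}g$. We have $Q(0,g_0,0)=0$, and the derivative of $Q$ in $w$ at this point is $-\Delta$. By the implicit function theorem, the equation $Q=\lambda$ with $\lambda\in\RR$ has a solution $w(\sigma,g)$, $\lambda(\sigma,g)$ depending smoothly on $(\sigma,g)$ near $(0,g_0)$ and vanishing at that point. If $g$ is smooth, so is $w$, by elliptic regularity.

Let $g$ be conformally flat. For small $\sigma>0$, the slice $S_\sigma=\Sigma(\sigma^{-1}e^{2w}g)$ has constant expansion $1-\sigma\lambda/m$. Its normal speed with respect to $-\log\sigma$ is $\frac12-\sigma\partial_\sigma w$. This is at least $\frac14$ for $\sigma\leq\sigma_0$, with $\sigma_0$ independent of $g$ near $g_0$. By (F4), these slices foliate $J^+(S_{\sigma_0})$.

Differentiating the equation at $(0,g_0)$ gives
\[
\partial_\sigma\lambda=-\Delta\partial_\sigma w-\tfrac12\tr(P_{g_0}^2).
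\]
Integration over $N$ shows that $\partial_\sigma\lambda<0$. After decreasing $\sigma_0$, we thus have $\lambda(\sigma,g_0)<0$ for $0<\sigma\leq\sigma_0$. This proves (1).

For (2) we may assume that the spacetime is hyperbolic, since the other types have CMC foliations. By \eqref{e.epstein} there are slices with $h$ uniformly close to $1$, so Proposition~\ref{p.maximal}(1) gives $\beta\leq1$. For $g$ close to $g_0$ we still have $\lambda(\sigma_0,g)<0$. By Proposition~\ref{p.maximal}(2), the slices $S_\sigma$ with $\sigma$ near $\sigma_0$ are levels of $\tau$. The levels of $\tau$ in the past of $S_{\sigma_0}$ therefore complete the foliation.
\end{proof}

\subsection{Proof of Theorem~\ref{t.time}}
Let $M$ be hyperbolic. As we have just seen, $\beta\leq1$.

Suppose that $Y(N)\leq0$. Then the future end of $M$ is foliated by slices with $h>1$. For $Y(N)<0$ this follows from \eqref{e.epstein}, applied to a metric with $\tr P<0$. For $Y(N)=0$ it is Proposition~\ref{p.zero}(1), since $N$ has no flat conformal metric. By Proposition~\ref{p.maximal}(2) these slices lie in $U$, and so do their pasts. Hence $U=M$.

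Next, a global CMC time function has no level of expansion $c<1$. Indeed, for small $r$ the slice $\Sigma(r^{-2}g)$ would lie in the future of this level and would have $h>c$. At a maximum of the time function on this slice, (F1) would give $h<c$. (The time function is continuous by Lemma~\ref{l.partition}.) In particular $\beta=1$ when $Y(N)\leq0$.

Finally suppose that $Y(N)>0$. A metric with $\tr P>0$ gives a slice with $h<1$. If there were a global CMC time function, (F1) at its minimum on this slice would give a level of expansion less than $1$. So there is none. \qed

\smallskip
By Proposition~\ref{p.maximal}(1), the existence of this last slice also proves the inequality $\beta<1$ in Theorem~\ref{t.positive}.

\section{Curvature estimates in the positive case}\label{s.positive}

In this section and the next, $M$ is hyperbolic and $Y(N)>0$.

\subsection{Lifts of slices}\label{ss.kleinian}
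By a theorem of Schoen and Yau \cite{SY} (see \cite{AA,CL} for $m=3$), the developing map of $N$ is injective and the complement of its image has zero Newtonian capacity. So $\wt N=\Omega=\SS^m\setminus\Lambda$ is connected, where $\Lambda$ is the limit set of the holonomy group $\Gamma\cong\pi_1(N)$. Moreover $\delta<(m-2)/2$ \cite{Na}. Since $M$ is hyperbolic, $\Lambda$ has at least two points. The universal cover of $M$ is the connected future set
\[
D=\{x\in\dS:a_p(x)>0\text{ for all }p\in\Lambda\},\qquad a_p(x)=-\la x,p\ra .
\]
The lift $\wt\Sigma\subset D$ of a slice $\Sigma$ is connected and noncompact. It is acausal in $\dS$, because $D$ is a future set.

\begin{lemma}\label{l.lift}
If $x_k$ leaves every compact subset of $\wt\Sigma$, then $|x_k|\to\infty$ and a subsequence of $x_k/|x_k|$ converges to a future null vector representing a point of $\Lambda$. Here $|\cdot|$ is a Euclidean norm. In particular $\wt\Sigma$ is closed in $\dS$, and its subsets $\{x_0\leq C\}$ are compact.
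\end{lemma}

\begin{proof}
After extraction, $x_k=\gamma_ky_k$, where $y_k\to y\in\wt\Sigma$ and $\gamma_k\in\Gamma$ diverges. By the Cartan decomposition, we may assume that $\gamma_k/\|\gamma_k\|$ converges to a map $v\mapsto-\la v,q\ra p$, where the future null vectors $p,q$ represent limit points. Finally $-\la y,q\ra>0$.
\end{proof}

The position vector $X$ of $\wt\Sigma$ satisfies $\Delta X=-mX+mh\nu$. For $p\in\Lambda$, define on $\wt\Sigma$
\[
f_p=\log a_p,\qquad z_p=-\la\nu,p\ra/a_p>0 .
\]
Then $p/a_p=-X+z_p\nu-\nabla f_p$. Since $p$ is null, we obtain
\begin{equation}\label{e.f}
|\nabla f_p|^2=z_p^2-1,\qquad\Delta f_p=-\big(z_p^2-mhz_p+m-1\big).
\end{equation}

\subsection{The critical exponent}\label{ss.exponent}

\begin{proof}[End of the proof of Theorem~\ref{t.positive}]
Let $\Sigma$ be a CMC slice with $h\leq h_\delta$, and put $z_\delta=\sqrt{(m-1-\delta)/(1+\delta)}>1$. If $\Lambda$ has more than two points, then $\delta>0$ and $\Lambda$ is the support of a $\Gamma$-conformal density $\mu$ of dimension $\delta$ \cite{Su}. Equivalently, with the normalization $p_0=1$, integration against $\mu$ is $\Gamma$-invariant on functions on the light cone which are homogeneous of degree $-\delta$. So $W=\delta^{-1}\int a_p^{-\delta}d\mu(p)$ is $\Gamma$-invariant. By \eqref{e.f},
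\[
\Delta W=\int a_p^{-\delta}\Big[(1+\delta)(z_p-z_\delta)^2+m(h_\delta-h)z_p\Big]d\mu(p).
\]
If $\Lambda=\{p,q\}$, then $\delta=0$, and the invariant function $W=-f_p-f_q$ satisfies the same formula with the counting measure. In both cases $W$ is subharmonic on the closed manifold $\Sigma$. Hence $h=h_\delta$, and $z_p\equiv z_\delta$ for all $p\in\Lambda$. This proves the lower bound for CMC slices, and therefore $\beta\geq h_\delta$.

We go on with the case of equality. Let $V$ be the span of $\Lambda$, a Lorentzian subspace of some dimension $k+1\geq2$. Let $X_V$ be the orthogonal projection of $X$ to $V$. It never vanishes, since $a_p>0$, and the projection of $\nu$ is $z_\delta X_V$. The function $w=-\la X_V,X_V\ra$ is $\Gamma$-invariant, and
\[
X_V=-wX+z_\delta w\nu-\tfrac12\nabla w .
\]
At a critical point of $w$ we get $w\neq0$ and $-w=(1-z_\delta^2)w^2$. The maximum and the minimum of $w$ are thus both equal to $(z_\delta^2-1)^{-1}$. Write this constant as $\sinh^2t$. Then $\wt\Sigma$ is open and closed in the product
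\[
(\sinh t)\,\HH^k\times(\cosh t)\,\SS^{m-k}\subset V\oplus V^\perp .
\]
So $\Gamma$ acts cocompactly on $\HH^k$, and $\Lambda$ is its boundary sphere. In particular $\delta=k-1$ and $k<m/2$.

Conversely, if $\Lambda$ is such a sphere, these products foliate $D$ for $t>0$. Their expansion is $\frac1m(k\coth t+(m-k)\tanh t)$, which decreases from $+\infty$ until it reaches its minimum $h_\delta$. Hence $\beta=h_\delta$.
\end{proof}

\subsection{Two limit points}
For distinct $p,q\in\Lambda$, the domain $D_{pq}=\{a_p>0,\ a_q>0\}$ contains $D$. In a frame where $p=(1,1,0)$ and $q=(1,-1,0)$, its points are
\[
x=(\sinh t\cosh s,\ \sinh t\sinh s,\ \cosh t\;\omega),\qquad t>0,\ s\in\RR,\ \omega\in\SS^{m-1},
\]
and its metric is $-dt^2+\sinh^2t\,ds^2+\cosh^2t\,d\omega^2$. The function $t=t_{pq}$ is given invariantly by $\sinh^2t_{pq}=2a_pa_q/|\la p,q\ra|$. Its levels have expansion
\[
\phi(t)=\frac1m\big(\coth t+(m-1)\tanh t\big).
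\]
The function $\phi$ decreases from $+\infty$ to $h_0=2\sqrt{m-1}/m<1$ on an interval $(0,t_*]$, and then increases to $1$. For $h\geq h_0$, let $t_-(h)\in(0,t_*]$ be the smallest solution of $\phi(t)=h$.

\begin{lemma}\label{l.height}
Let $\Sigma$ be a CMC slice of expansion $h$.
\begin{enumerate}
\item For all distinct $p,q\in\Lambda$, we have $t_{pq}\geq t_-(h)$ on $\wt\Sigma$.
\item If $h<1$ and $y$ is a future unit timelike vector, then $-\la X,y\ra$ is proper on $\wt\Sigma$, and its minimum is at most $h/\sqrt{1-h^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $(x,p,q)\mapsto t_{pq}(x)$ is $\Gamma$-invariant. For $x$ in a compact subset of $\wt\Sigma$, it tends to infinity as $p$ and $q$ approach each other. So it attains a minimum $t_1$, and (F1) gives $\phi(t_1)\leq h$.

(2) By Lemma~\ref{l.lift}, $b=-\la X,y\ra$ tends to $+\infty$ at infinity. At its minimum, $y=-bX+\sqrt{1+b^2}\,\nu$, so that $0\leq\Delta b=-mb+mh\sqrt{1+b^2}$.
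\end{proof}

\subsection{Three limit points}
The bound $h_\delta$ tends to $h_0$ as $\delta\to0$, and $\delta$ can be small when there are long necks. We need a bound which stays away from $h_0$.

\begin{prop}\label{p.gap}
There is $h_1>h_0$, depending only on $m$, such that if $\Lambda$ has more than two points, then every CMC slice has expansion at least $h_1$.
\end{prop}

\begin{proof}
We may assume that $h\leq(1+h_0)/2<1$. Constants below depend only on $m$. Choose three points $p_1,p_2,p_3\in\Lambda$, scaled so that $\la p_i,p_j\ra=-2$ for $i\neq j$, and write $f_i=f_{p_i}$. Then $f_i+f_j=\log\sinh^2t_{p_ip_j}$. By Lemma~\ref{l.height}(1), there is a constant $C_1$ such that
\[
G_{ij}=f_i+f_j+C_1\geq1\quad\text{on }\wt\Sigma .
\]
Put $G=\sum_{i<j}\log G_{ij}$, and apply Lemma~\ref{l.height}(2) with $y=(p_1+p_2+p_3)/\sqrt{12}$. A bound for $G$ bounds each $G_{ij}$, hence each $f_i$, hence $-\la X,y\ra$. So $G$ is proper. At the minimum of $-\la X,y\ra$, each $a_{p_i}$ is bounded above by a constant, and so is $G$. Hence $G$ has a minimum, at which $1\leq G_{ij}\leq C_2$.

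At this point, put $w_i=\sum_{j\neq i}G_{ij}^{-1}\in(0,2]$. We have
\[
0\leq\Delta G\leq\sum_iw_i\Delta f_i-C_2^{-2}\sum_{i<j}|\nabla f_i+\nabla f_j|^2 .
\]
The last sum equals $\sum_i|\nabla f_i|^2+|\sum_i\nabla f_i|^2$. So for some $i$ we have $\Delta f_i\geq\eta|\nabla f_i|^2$, where $\eta=1/(2C_2^2)\leq\frac12$. By \eqref{e.f}, with $z=z_{p_i}$,
\[
mh\geq(1+\eta)z+\frac{m-1-\eta}{z}\geq2\sqrt{m-1+\eta(m-2-\eta)} .
\]
Since $m\geq3$, this constant exceeds $mh_0$.
\end{proof}

\section{Reflections and a gradient estimate}\label{s.reflection}

The next result controls the normal of a CMC slice in terms of $\Lambda$ alone.

\begin{prop}\label{p.normal}
Let $\Sigma$ be a CMC slice and let $x\in\wt\Sigma$. Then $\nu(x)$ is a positive multiple of $x+\zeta$, for some $\zeta$ in the convex hull of $\{p/a_p(x):p\in\Lambda\}$.
\end{prop}

\begin{proof}
Since $\wt\Sigma$ is acausal, the difference of two of its points is spacelike. Let $E\subset\dS$ be the set of all unit tangent vectors of $\wt\Sigma$ and all normalized differences of distinct points of $\wt\Sigma$. We shall prove that $E\cap D=\emptyset$.

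This is enough. It says that no tangent vector $v$ at $x$ satisfies $\la v,p\ra<0$ for all $p\in\Lambda$. So some convex combination $\zeta$ of the vectors $p/a_p(x)$ has zero tangential part, and then $x+\zeta$ is a convex combination of the vectors $z_p\nu$.

For $e\in\dS$, let $R_e(x)=x-2\la x,e\ra e$. This is an isometry of $\dS$ preserving time orientation. Each $e\in E$ comes with two points $x$ and $x'=R_e(x)$ of $\wt\Sigma$ such that $\la x,e\ra\geq0$; they coincide when $e$ arises as a tangent vector at $x$. The elements of $E$ for which $x,x'$ lie in a given compact subset of $\wt\Sigma$ form a compact subset of $\dS$. We prove three assertions, which give the result because $D$ is connected.

\smallskip
\noindent\emph{$E\cap D$ is closed in $D$.} Let $e_k\in E$ converge to $e\in D$, with associated points $x_k,x_k'$. If $x_k$ were unbounded, Lemma~\ref{l.lift} would give $p\in\Lambda$ with $\la p,e\ra\geq0$. So $x_k$ and $x_k'$ are bounded, and $e\in E$.

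\smallskip
\noindent\emph{$D$ is not contained in $E$.} Take $e_k\in D$ corresponding to balls which shrink to a point of $\Omega$. Then $|e_k|\to\infty$, and $e_k/|e_k|$ tends to a future null vector $b$ representing this point. Suppose that $e_k\in E$ for all $k$. Since $\la p,b\ra<0$ for all $p\in\Lambda$, the points $x_k$ are bounded as before. For large $k$, the time coordinate of $x_k'=x_k-2\la x_k,e_k\ra e_k$ is at most that of $x_k$. By Lemma~\ref{l.lift}, $x_k'$ is bounded too. So $e_k$ is bounded, a contradiction.

\smallskip
\noindent\emph{$E\cap D$ is open.} Let $e\in E\cap D$. Write $\dS$ conformally as $(-\frac\pi2,\frac\pi2)\times\SS^m$, in such a way that $R_e$ is a reflection of the second factor. Then $\wt\Sigma$ and $R_e\wt\Sigma$ are the graphs, over open sets, of functions $u$ and $u\circ R_e$ which solve the same quasilinear elliptic equation. Their difference $w$ solves a linear elliptic equation.

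We claim that $w$ vanishes at some point off the mirror of $R_e$. This is clear if $e$ is a normalized difference. If $e$ is tangent to $\wt\Sigma$, then $w$ and $dw$ vanish at a point of the mirror. By Hopf's boundary lemma, $w$ cannot have a strict sign on a half-ball centred there, which proves the claim.

The function $w$ does not vanish identically near this zero. Otherwise $R_e\wt\Sigma=\wt\Sigma$, since both hypersurfaces are closed, connected and real analytic. This is impossible, because $\wt\Sigma$ is noncompact whereas $\wt\Sigma\cap\{\la\cdot,e\ra\geq0\}$ is compact by Lemma~\ref{l.lift}. By the strong maximum principle, $w$ takes both signs in every neighbourhood of the zero. Therefore, for every $e'$ close to $e$, the hypersurface $R_{e'}\wt\Sigma$ meets $\wt\Sigma$ at a point which is not fixed by $R_{e'}$. Thus $e'\in E$.
\end{proof}

\section{Spacetimes with no CMC foliation}\label{s.nofoliation}

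We prove Theorem~\ref{t.nofoliation} by contradiction. Suppose that for some $c<1$ there are spacetimes $M_j$ which satisfy its hypotheses with necks of length $\ell_j\to\infty$, and that each $M_j$ is a disjoint union of CMC slices. We call these slices, and their lifts to the universal cover $D_j$, \emph{leaves}. Let $\theta_j$ be the function of Lemma~\ref{l.partition}. By Proposition~\ref{p.gap}, all leaves have expansion at least $h_1>h_0$.

Fix $p=(1,1,0)$ and $q=(1,-1,0)$. After applying M\"obius transformations, we may assume that the limit sets $\Lambda_j$ contain $p$ and $q$, and converge to $\{p,q\}$ in the Hausdorff topology. Then $D_j\subset D_{pq}$, and each compact subset of $D_{pq}$ lies in $D_j$ for large $j$. We use the coordinates $(t,s,\omega)$ of $D_{pq}$, and pass to subsequences freely.

\subsection{Limits of leaves}

\begin{lemma}\label{l.limit}
Let $S_j$ be a leaf of $D_j$, and suppose that all the $S_j$ meet a fixed compact subset of $D_{pq}$. Then a subsequence converges, smoothly over compact subsets of $\RR\times\SS^{m-1}$, to a spacelike graph $t=u(s)$, $s\in\RR$, which does not depend on $\omega$. This graph has constant expansion $h(u)\geq h_1$, and $u\geq t_-(h(u))$.
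\end{lemma}

\begin{proof}
Let $e_s=\partial_s/\sinh t$. A direct computation gives
\[
x+\frac{p}{a_p}=\coth t\;\partial_t+\frac{e_s}{\sinh t},\qquad x+\frac{q}{a_q}=\coth t\;\partial_t-\frac{e_s}{\sinh t}.
\]
On compact subsets of $D_{pq}$, each vector $p'/a_{p'}$ with $p'\in\Lambda_j$ is within $o(1)$ of $p/a_p$ or of $q/a_q$. By Proposition~\ref{p.normal}, on such subsets $S_j$ is locally a graph $t=u_j(s,\omega)$ with
\[
|\partial_su_j|\leq\tanh u_j+o(1),\qquad|\nabla_\omega u_j|=o(1).
\]
These estimates bound the variation of $\log\sinh u_j$ along paths of bounded length. Since $S_j$ is closed and acausal, it follows that, for each $R$ and all large $j$, $S_j$ is a single graph over $[-R,R]\times\SS^{m-1}$, and this graph lies in a compact subset of $D_{pq}$ independent of $j$. It is uniformly spacelike, because the null slope in the $s$ direction is $\sinh t>\tanh t$.

The mean curvature equation has divergence form. Testing it against a fixed cutoff function shows that the expansions are bounded. Interior estimates for uniformly elliptic quasilinear equations now give smooth subconvergence, and the limit does not depend on $\omega$. The inequalities come from Proposition~\ref{p.gap} and Lemma~\ref{l.height}(1).
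\end{proof}

We call such a function $u$ a \emph{limit leaf}.

\subsection{Bounded limit leaves}\label{ss.ode}
Let $u$ be a limit leaf and let $h=h(u)$. Write its unit normal as $\cosh\chi\,\partial_t+\sinh\chi\,e_s$, and let a dot denote the derivative with respect to arclength along the profile curve. The principal expansions are $\dot\chi+\cosh\chi\coth u$, once, and $\cosh\chi\tanh u$, with multiplicity $m-1$. Hence
\begin{equation}\label{e.ode}
\dot u=\sinh\chi,\qquad\dot\chi=m\big(h-\phi(u)\cosh\chi\big).
\end{equation}
This system is reversible and has the first integral
\[
\mathcal E=\cosh^{m-1}u\,\sinh u\,\cosh\chi-h\cosh^mu .
\]
We have $\mathcal E\geq\mathcal V(u)$, where
\[
\mathcal V(t)=\cosh^mt\,(\tanh t-h),\qquad\mathcal V'(t)=m\cosh^{m-1}t\,\sinh t\,(\phi(t)-h).
\]
If $h<1$, then $\mathcal V\to+\infty$ at infinity. So \emph{every limit leaf with $h(u)<1$ is bounded}.

\begin{lemma}\label{l.constant}
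A bounded limit leaf with $\inf u<t_*$ is constant.
\end{lemma}

\begin{proof}
Suppose that $u$ is not constant. We first show that it has a local maximum. If not, it tends monotonically to $T=\sup u$ at one end. By the first integral and \eqref{e.ode}, $\chi\to0$ at this end, $\phi(T)=h$ and $\mathcal E=\mathcal V(T)$. Since $T>t_-(h)$, we have $\phi<h$ on $(t_-(h),T)$, so $\mathcal V$ is strictly decreasing on $[t_-(h),T]$. Then $\mathcal V(u)>\mathcal E$ wherever $u<T$, which is impossible.

At a local maximum $s_2$ we have $\chi=0$ and $\phi(u(s_2))\geq h$. This inequality is strict, since $u$ is not constant. As $u\geq t_-(h)$, we get $u(s_2)>t_*$. By reversibility $u$ is symmetric about $s_2$. So there are $s_1<s_2<s_3$ with $u(s_1)=u(s_3)<t_*$.

Let $S_j$ be leaves converging to $u$, and consider the compact piece of hypersurface
\[
C=\{t=t_*,\ s_1\leq s\leq s_3\}.
\]
For large $j$, the boundary of $C$ lies in the future of $S_j$ in $D_j$, and its part over $s_2$ lies in the past of $S_j$. So $\theta_j|_C$ attains its minimum at an interior point. Then $C$ lies in the causal future of the leaf through this point. By (F1), that leaf has expansion at most $\phi(t_*)=h_0$. This contradicts Proposition~\ref{p.gap}.
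\end{proof}

\subsection{Proof of Theorem~\ref{t.nofoliation}}
By hypothesis, $M_j$ contains a slice with $h\leq c$. Applying (F1) at a minimum of $\theta_j$ on this slice, we find a leaf $S^-_j$ of expansion at most $c$. Apply Lemma~\ref{l.height} with $y=(1,0,0)$: this leaf contains a point where
\[
t\geq t_-(c)\qquad\text{and}\qquad\sinh t\cosh s\leq c/\sqrt{1-c^2}.
\]
These points lie in a compact subset of $D_{pq}$. So $S_j^-$ converges to a limit leaf $u^-$ with $h(u^-)\leq c$, and $u^-$ is bounded.

Choose $t_1<t_*$ with $\phi(t_1)<h_1$, and fix $\omega_0\in\SS^{m-1}$. The leaves $S^+_j$ through $(t_1,0,\omega_0)$ converge to a limit leaf $u^+$ with $u^+(0)=t_1$. If $u^+$ were bounded, it would be constant by Lemma~\ref{l.constant}, and its expansion would be $\phi(t_1)<h_1$. So $u^+$ is unbounded. Consequently $h(u^+)\geq1$, and $S_j^+$ lies in the future of $S_j^-$ for large $j$.

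Fix $c'\in(c,1)$. By the continuity statement in Lemma~\ref{l.partition}, for large $j$ there is a leaf of expansion $c'$ between $S_j^-$ and $S_j^+$. These leaves converge to a bounded limit leaf $u$, with
\[
u^-(0)\leq u(0)\leq t_1<t_* .
\]
By Lemma~\ref{l.constant}, both $u^-$ and $u$ are constant. Since $\phi$ is decreasing on $(0,t_*)$,
\[
c\geq\phi(u^-)\geq\phi(u)=c' .
\]
This contradiction proves the theorem. \qed

\section{Examples}

\subsection{Connected sums}
Let $N'$ be a closed M\"obius $m$-manifold, not necessarily connected, whose components have positive Yamabe constant. Fix an even number of M\"obius charts $\xi_1,\xi_1',\dots,\xi_k,\xi_k'$ with disjoint domains, each mapping onto the ball of radius $2$ in $\RR^m$. Remove from each chart the closed ball of radius $e^{-\ell}$. For each $i$, identify the annuli $e^{-\ell}<|\xi_i|<1$ and $e^{-\ell}<|\xi_i'|<1$ by $\xi_i'=e^{-\ell}\xi_i/|\xi_i|^2$. This defines a closed M\"obius manifold $N(\ell)$.

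\begin{prop}\label{p.sum}
Suppose that $N(\ell)$ is connected, that its fundamental group is not virtually cyclic, and that the middle sphere of one of the glued annuli does not bound a ball. Then, for all large $\ell$, we have $Y(N(\ell))>0$, and the associated spacetime is hyperbolic and has no CMC foliation.
\end{prop}

\begin{proof}
We first make the necks cylindrical, in the usual way. Put $\kappa=(m-2)/2$ and choose a conformal metric of positive scalar curvature on $N'$. In each chart it is $v^{2/\kappa}|d\xi|^2$ with $\Delta v<0$. Let $\eta$ be a cutoff function equal to $1$ for $|\xi|\leq\frac12$ and to $0$ for $|\xi|\geq1$, with values in $[0,1]$. Replace $v$ by
\[
\big(1-\eta(\xi/\rho)\big)v+\eps\,\eta(\xi)\,|\xi|^{-\kappa}.
\]
Since $\Delta|\xi|^{-\kappa}=-\kappa^2|\xi|^{-\kappa-2}$, this function is strictly superharmonic away from $0$, provided that we choose first $\eps$ and then $\rho$ small enough. Indeed, the error for $\frac12\leq|\xi|\leq1$ is $O(\eps)$. The error for $\rho/2\leq|\xi|\leq\rho$ is $O(\rho^{-2})$, which is dominated by $\eps\kappa^2\rho^{-\kappa-2}$.

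Use the same $\eps$ and $\rho$ in all the charts. The new metric is the cylinder $\eps^{2/\kappa}|\xi|^{-2}|d\xi|^2$ for $|\xi|\leq\rho/2$. For large $\ell$, cutting along the middle spheres and gluing gives a conformal metric $g_\ell$ on $N(\ell)$. Its Schouten tensor is bounded, and its trace is bounded below by a positive constant, uniformly in $\ell$. So $Y(N(\ell))>0$. By Proposition~\ref{p.epstein}, for a fixed small $r$ the slice $\Sigma(r^{-2}g_\ell)$ has $h\leq c$, with $c<1$ independent of $\ell$.

The group $\Gamma$ acts cocompactly on $\Omega$ and is not virtually cyclic, so $\Lambda$ has more than two points. The annulus in the statement lifts to a round annulus in $\Omega$ of length $\ell$. Suppose that its middle sphere bounds a closed ball $B\subset\Omega$. The translates of $\partial B$ are disjoint. No translate of $B$ contains another, by Brouwer's theorem, and no two cover $\SS^m$. So the translates of $B$ are disjoint and $B$ embeds in $N(\ell)$, contrary to the hypothesis. Hence the annulus is a neck, and Theorem~\ref{t.nofoliation} applies.
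\end{proof}

\subsection{Proof of Theorem~\ref{t.family}}\label{ss.family}
For a small $\rho_0$, choose a maximal $3\rho_0$-separated subset of the round sphere $\SS^m$. Its cardinality $k$ is at least a constant times $\rho_0^{-m}$. For $0<\rho\leq\rho_0$, let $Q_\rho$ be the complement of the open balls of radius $\rho$ centred at these points. Let $N_\rho$ be the double of $Q_\rho$, with the M\"obius structure given by inversion in the boundary spheres. It is the connected sum of $k-1\geq2$ copies of $\SS^1\times\SS^{m-1}$, so the associated spacetime is hyperbolic.

The quadratic form
\[
\int_{Q_\rho}\Big(\frac{4(m-1)}{m-2}|\nabla f|^2+\mathrm{Scal}\,f^2\Big)+2\int_{\partial Q_\rho}\mathcal H f^2
\]
is conformally covariant, where $\mathcal H$ is the sum of the principal curvatures of the boundary for the outward normal. For a smooth symmetric metric on $N_\rho$, it is half the Yamabe form of the doubled function. For the round metric and $f=1$ it equals
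\[
m(m-1)\operatorname{vol}(Q_\rho)-2(m-1)\,k\operatorname{vol}(\SS^{m-1})\cos\rho\,\sin^{m-2}\rho .
\]
At $\rho=\rho_0$ this is negative if $\rho_0$ is small enough. Fix such a $\rho_0$. Then $Y(N_{\rho_0})<0$.

The manifolds $N_\rho$ are of the form $N(\ell)$, where $N'$ consists of two spheres and $\ell\to\infty$ as $\rho\to0$. Proposition~\ref{p.sum} gives (3), and shows that $Y(N_\rho)>0$ for small $\rho$.

Let $\rho_1$ be the infimum of the $\rho$ with $Y(N_\rho)\leq0$. The structures $N_\rho$ are represented by a smooth family of metrics on a fixed manifold. By continuity of the first eigenvalue of the conformal Laplacian, $0<\rho_1<\rho_0$ and $Y(N_{\rho_1})=0$. Theorem~\ref{t.time} gives (1), and shows that there is no CMC time function for $\rho<\rho_1$. Proposition~\ref{p.zero}(2), applied to a scalar flat metric on $N_{\rho_1}$, gives a CMC foliation for $\rho$ near $\rho_1$. This proves (2). \qed

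\subsection{Proof of Corollary~\ref{c.three}}\label{ss.three}
Suppose that $M$ has no CMC foliation. Then it is hyperbolic, and $Y(N)>0$ by Theorem~\ref{t.time}. Moreover $\Lambda$ has more than two points, since otherwise the levels of $t_{pq}$ would give a CMC foliation. So $Z\cong N$ has a metric of positive scalar curvature, and its fundamental group is not virtually cyclic. By Perelman's work \cite{Pe}, a closed orientable $3$-manifold of positive scalar curvature is a connected sum of spherical space forms and copies of $\SS^1\times\SS^2$. The condition on the fundamental group excludes $\SS^3$, a single summand, and $\RR P^3\#\RR P^3$.

Conversely, let $Z$ be as in (2). Each summand has a M\"obius structure with positive Yamabe constant, and $Z$ is diffeomorphic to $N(\ell)$, where $N'$ is the disjoint union of the summands and the charts are suitably oriented. The group $\pi_1(Z)$ is a nontrivial free product other than the infinite dihedral group, so it is not virtually cyclic. Neither side of a connecting sphere is simply connected. Proposition~\ref{p.sum} therefore applies. \qed

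\end{document}
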